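# Cache-Oblivious Full Persistence with Constant Query Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a general transformation that makes any cache-oblivious linked data structure of constant in-degree fully persistent. Queries slow down by only a constant factor, at every level of the memory hierarchy at once, and each write costs polylogarithmic amortized time and space. For in-degree $d$ the slowdown is $O(1+\log_B d)$, which we prove optimal among pointer-based representations when $B\ge\log n$. The lower bound also shows that the fat node method is optimal on a pointer machine, which answers, for that model, a question of Driscoll, Sarnak, Sleator and Tarjan.

## 1 Introduction

We show that old versions of a cache-oblivious linked structure can be queried as fast as the structure itself. We begin with the two notions involved and the earlier attempts to combine them.

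**Persistence.** An ordinary, or *ephemeral*, data structure loses its old state when it is updated. A *partially persistent* structure allows queries on every version and updates on the newest one. A *fully persistent* structure allows both on every version.

Driscoll, Sarnak, Sleator and Tarjan [13] proved that linked structures of constant in-degree can be made fully persistent with constant overhead. For arbitrary in-degree they gave the *fat node* method, which uses constant space per write and logarithmic time per step, and they asked whether it can be improved. Dietz [12] reduced the time to doubly logarithmic by using random access. To our knowledge, the question has remained open for pointer machines.

**The cache-oblivious model.** In this model [15], data moves in blocks of $B\ge2$ words between memory and an optimally managed cache of $M$ words. The cost of an algorithm is the number of block transfers. The algorithm knows neither $M$ nor $B$, so one analysis covers all levels of a hierarchy. A persistence transformation must therefore preserve locality at all scales with a single layout.

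**Previous persistence results for memory models.** When $B$ is known, Brodal et al. [5] make pointer-based structures of constant in-degree fully persistent. Brodal, Rysgaard and Svenning [4] give fully persistent search trees with the bounds of a B-tree. Persistent cache-oblivious dictionaries appear in [1, 6].

The first general cache-oblivious transformation is due to Davoodi, Fineman, Iacono and Özkan [11], and it gives partial persistence. Let $U$ be the ephemeral space and $V$ the number of writes. A query of ephemeral cost $T(M,B)$ costs
$$O\!\left(T\!\left(\frac{M}{3B^{1-\gamma}(1+\log_BU)},\,B^{\gamma}\right)(1+\log_BU)\right)$$
on an old version, for any fixed positive $\gamma<1/\log 3\approx0.63$. Thus a query loses a logarithmic factor and a polynomial part of every block. Ondráček and Mička [17] reduced the space to $O(U+V\log U)$ with the same query bound.

**Our results.** We obtain full persistence with the following deterministic worst-case query bounds (Theorem 7). Here $c$ is an absolute constant and $M\ge cB$.

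| Ephemeral structure | Query cost on any version |
|---|---|
| linked, constant in-degree | $O(T(M/c,B))$ |
| linked, in-degree $d$ | $O((1+\log_B d)\,T(M/c,B))$ |
| arbitrary address computations | $O((1+\log_B U)\,T(M/c,B))$ |

For example, the dictionary of [3] has constant in-degree once its tree edges are stored as pointers. A range query that reports $K$ keys from a version with $N$ keys then costs $O(\log_BN+K/B)$. The transformation of [11] gives $O((\log_BN+K/B^\gamma)\log_BU)$.

With $n=U+V$, the total space and the total time for all writes are $n\log^{O(1)}n$ (Theorem 9). In these respects we do not improve on [11, 17]. Our exponent is large, and our writes are charged per word, whereas theirs benefit from locality.

The dependence on $d$ is necessary for representations that are navigated by pointers and treat stored values as indivisible. With $sn$ records of size $b$, some queries need $\Omega(\log_b(d/s))-O(1)$ record visits per step (Theorem 10). This holds even for partial persistence with the history known in advance. In particular, no pointer machine beats fat nodes for unbounded in-degree, even with $n^{5/4}$ space.

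**Overview of methods.** As in [11], we treat writes as points in space-time and divide the plane into nested rectangles. We linearize the version tree as in [13]. Copying the memory contents into every rectangle would make the rectangles too large to be local. We instead copy a piece of memory only when many rectangles will share the copy, and we store it in a common ancestor. The other rectangles hold sparse differences. A suitable choice of ancestors ensures that any aligned range of any version depends on only two of them. It follows that $B$ consecutive cells of any version lie in $O(1)$ blocks, for all $B$.

To avoid searching from the root, each stored pointer carries a hint to its target. Hints cause further updates, as in node splitting [13] and fractional cascading [8]. This feedback could diverge if hints referred to our rectangles directly. They therefore refer to a second decomposition that changes much more slowly.

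The lower bound applies Chazelle's counting method [7] to a linked structure built from an affine plane. Chazelle and Liu [9] proved a related impossibility result for two-dimensional fractional cascading.

## 2 Preliminaries

We use a word RAM with multiplication, whose words can hold addresses and operation counts. Logarithms without a base are binary.

**Ephemeral primitives.** The structure lives in an array $A$. Each cell holds a datum or a pointer to a cell, and initially holds the datum 0. An operation reads and writes cells through *cursors*. It starts with a cursor to cell 0, and obtains others by reading a pointer or by moving to an adjacent cell. It may write a cursor into a cell as a pointer, and may keep any number of cursors in a private workspace.

We call such a structure *linked*. It has in-degree $d$ if, after every write, at most $d$ cells point to any one cell. An *unrestricted* structure may also make a cursor from any address.

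**Ephemeral runtime and space usage.** The cost $T(M,B)\ge1$ of an operation counts transfers for both $A$ and the workspace, starting from an empty cache. The space $U$ is the length of the prefix of $A$ in use.

**Persistence.** Let $A_v$ be the contents of version $v$. We support two primitives.

- $\mathsf{Persistent\text{-}Read}(v,x)$ returns $A_v[x]$, given a cursor to $x$ in version $v$.
- $\mathsf{Write}(v,x,a)$ creates a new version from $v$ by putting $a$ in cell $x$.

We make two simplifications. First, we expand each cell into four, two of which point to the neighboring cells. This takes $O(U)$ initial writes, adds 2 to the in-degree, and changes costs and cache size by constant factors. A cursor now moves only along a pointer or within an aligned group of four cells.

Second, we rebuild by replaying all writes whenever $U$ or $V$ doubles, which happens $O(\log n)$ times. We may thus assume that $n=O(U+V)$ is a known and sufficiently large power of two, that $A$ has $n$ cells, and that there are at most $n$ writes.

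**Tools.** We use three standard structures.

- A *packed-memory array* [16, 2] keeps a list in order in linear space, with any $j$ consecutive items inside $O(j)$ consecutive slots. It is built in linear time. After that, $r$ insertions and deletions take $O(r\log^2k)$ time and moves, where $k$ is the maximum length.
- A *fusion tree* [14] on $k\le\log^{O(1)}n$ keys of $O(\log n)$ bits uses $O(k)$ words. It is built in $\log^{O(1)}n$ time and finds predecessors in constant time.
- The *van Emde Boas (vEB) order* [2] applies to a tree with $H$ levels and all leaves on the last. It lists the top $\lfloor H/2\rfloor$ levels and then the subtrees below them from left to right, each recursively. If nodes have constant size and degree, a root-to-leaf path meets $O(1+H/\log B)$ blocks, also inside a packed-memory array.

## 3 Data Structure

Let $h=\log n$ and $m=h^3$, and let $G$ be the power of two with $h^{10}\le G<2h^{10}$. Round $d$ up to a power of two. A *page* is an aligned range of $G$ cells, and a *sector* is an aligned range of $d$ pages. We assume $dG\le n$. Larger $d$ and unrestricted structures are handled in Theorem 7.

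### 3.1 The time line

The time line is an ordered list of *moments*. Initially it contains a sentinel followed by the initial version. The operation $\mathsf{Write}(v,x,a)$ inserts three moments immediately after $v$. The first assigns $a$ to $x$, the second is the new version, and the third assigns $A_v[x]$ back to $x$. We also insert *blank* moments, which are neither assignments nor versions.

Let $A_t$ be the result of all assignments up to and including moment $t$. Two facts follow by induction.

- **(T1)** Once $t$ exists, $A_t$ never changes. It equals the contents of some version, so its in-degree is at most $d$.
- **(T2)** If a blank moment is inserted immediately after a moment that is not a version, then no version ever lies between the two.

### 3.2 Space-time forests

We use the following construction twice. Its parameters are a *unit* (page or sector) and a *capacity* $\mu$.

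A *window* is an aligned range of units whose number, the *width* $|J|$, is a power of two. There are at most $h$ different widths. An *event* consists of a unit, a moment and a positive weight. Events are inserted one at a time and never removed. We require the total weight at any one unit and moment to be at most $\mu$.

Each window $J$ has its own set of *cuts*. These are moments that divide the time line into *gaps*, each containing its first moment. The weight of a gap is the weight of the events of $J$ in it. When an insertion brings this weight to at least $3\mu|J|$, we find the shortest prefix of the gap with weight at least $\mu|J|$. We insert a blank moment immediately after this prefix and make it a cut of $J$, of *width* $|J|$.

The prefix has weight below $2\mu|J|$, and the whole gap had weight below $4\mu|J|$. Both new gaps therefore have weight in $[\mu|J|,3\mu|J|)$.

A cut of $J$ *applies to* all windows contained in $J$, including $J$. A *node* $X$ is a window together with a maximal time interval that is not divided by any cut applying to that window. Its first moment is denoted $s(X)$. Its children are the nodes it contains in the two halves of its window, ordered first by half and then by time. This defines a forest whose roots span all of memory and whose leaves span one unit. The roots are ordered by time, and we count a node among its own descendants.

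**Lemma 1.** *Let $X$ be a node with window $I$. At all times:*

1. *The events in $X$ have total weight less than $4\mu|I|$.*
2. *$X$ has at most 10 children in each half of $I$.*
3. *On each level, the descendants of $X$ have total width at most $5h|I|$.*
4. *If all events together have weight $E$, then all cuts together have width $W\le hE/\mu$. Each level of the forest has total width at most $W$ plus the number of units.*

*Proof.* The interval of $X$ lies within one gap of $I$, which gives (1).

Let $J\subsetneq I$ be a window, and let $e_J$ be the weight of its events during $X$. Two consecutive cuts of $J$ enclose weight at least $\mu|J|$. So at most $1+e_J/(\mu|J|)$ cuts of $J$ fall inside $X$. For a half of $I$ this is at most 9, which gives (2).

A cut of $J$ adds at most $|J|$ to the width of any level. The windows $J\subsetneq I$ of one fixed width therefore add at most $\sum_J(|J|+e_J/\mu)\le5|I|$. There are at most $h-1$ such widths, and without cuts a level has width $|I|$. This gives (3).

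Finally, a window $J$ with $k$ cuts has events of weight at least $k\mu|J|$, and each event lies in at most $h$ windows. This gives (4). ∎

### 3.3 The data forest

The *data forest* has pages as units and capacity $m$. Its events have weight 1 and are called *points*. A point is a pair (cell, moment), counted in the page of that cell. Every assignment is a point, and Section 3.4 adds further points that change no value. A page never has two points at the same moment.

A *step* of page $p$ is the moment of a point in $p$ or the first moment of a leaf of $p$. The first moment of any node is thus a step of each of its pages. No step is a version.

**Checkpoints.** Some nodes are *checkpoints*, chosen from the top down. Every root is a checkpoint. A window is *hot* in a checkpoint $Q$ if at least $m$ descendants of $Q$ have that window. Subwindows of a hot window are hot, and the window of $Q$ itself is not. The *successors* of $Q$ are its descendants whose window is a maximal hot window of $Q$. They are the next checkpoints below $Q$.

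**Lemma 2.** *Let $Q$ be a checkpoint with window $I$.*

1. *If $J$ is half of a subwindow of $I$ that is not hot in $Q$, then fewer than $10m$ descendants of $Q$ have window $J$. This applies to the window of every successor.*
2. *If $Q$ is the lowest checkpoint on the path from a root to a leaf of page $p$, then fewer than $m$ leaves of $p$ are descendants of $Q$.*
3. *At most $5h|I|/m$ pages are hot in $Q$.*

*Proof.* Part (1) follows from Lemma 1(2). In (2), if $p$ were hot, the path would pass through a successor of $Q$. For (3), each hot page accounts for at least $m$ of the at most $5h|I|$ leaves. ∎

**Stored objects.** Let $\sigma$ be a step of page $p$, and let $x$ be a cell of $p$. The *entry* for $(x,\sigma)$ holds $A_\sigma[x]$. If this value is a pointer, the entry also holds a one-word *hint*, defined in Section 3.4.

The *snapshot* of $p$ at $\sigma$ is the array of all $G$ such entries. The *difference* $\Delta_p(\tau,\sigma)$ holds the entry for $(x,\sigma)$ only for those cells $x$ that have a point in $(\tau,\sigma]$. We store the following objects.

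- A checkpoint $Q$ stores a snapshot at $s(Q)$ of each of its hot pages. A root does so for all pages.
- A successor $R$ of $Q$ stores $\Delta_p(s(Q),s(R))$ for each page $p$ in its window.
- A leaf of page $p$ stores a *leaf object*. Let $R$ be the lowest checkpoint on its root path, and let $Q$ be the checkpoint of which $R$ is a successor, with $Q=R$ if $R$ is a root. The object points to the snapshot of $p$ in $Q$ and to the difference of $p$ in $R$, if there is one. It contains $\Delta_p(s(R),\sigma)$ for each of the at most $4m$ steps $\sigma$ of $p$ in the leaf, and a fusion tree on these steps.
- A node whose window lies within a sector stores a constant-size *router*. This lists the first moments and the router addresses of its children. The router of a leaf points to its leaf object.

A data node whose window is exactly a sector is called a *sector node*.

### 3.4 The epoch forest

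The *epoch forest* has sectors as units and capacity $\mu^*=12d^2hG^2$. Its leaves are called *epochs*. It has three kinds of events.

- **(E1)** Each sector node $X$ gives an event of weight $\omega=dGh^2$ in its sector at moment $s(X)$.
- **(E2)** Let $\sigma$ be a step of a page, and let $x$ be a cell of that page such that $A_\sigma[x]$ is a pointer. This gives an event of weight 1 at moment $\sigma$ in the sector pointed to.
- **(E3)** Each version $v$ gives an event of weight 1 in the first sector at moment $v$.

By (T1), at most $d^2G$ cells point into a sector at any moment. So the weight at one sector and moment is at most $\omega+d^2G+1\le\mu^*$, as required.

Whenever the epoch forest gets a cut $t$, we add the following points to the data forest for each sector $S$ to which the cut applies.

- **(P1)** For each cell $x$ such that $A_t[x]$ points into $S$, we insert a new blank moment $t'$ immediately after $t$ and add the point $(x,t')$.
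- **(P2)** We add a point at moment $t$ in the first cell of each page of $S$.

The hint of an entry for $(x,\sigma)$ is the address of the epoch that contains the target of $A_\sigma[x]$ at moment $\sigma$.

An epoch stores the first moments and router addresses of the sector nodes that it meets. By (E1) and Lemma 1(1), there are at most $1+4\mu^*/\omega=O(dG/h)$ of them. We divide them, in time order, into $O(d)$ groups of at most $G$, and give each group a fusion tree. A binary search tree in vEB order selects the group. An epoch thus takes $O(dG/h)$ words, and searching it touches $O(1+\log_Bd)$ blocks.

### 3.5 How the forests are stored

**Differences.** A position in a page has $O(\log h)$ bits, which we split into $O(1)$ digits of $\lceil\frac12\log h\rceil$ bits. A difference is a trie on these digits. Each level is stored in sorted order, and the entries form the last level.

A trie node holds the offset of its first child. For each digit value, it also holds the rank of the corresponding child or a mark that there is none. These ranks take $O(\sqrt h\log h)$ bits and fit in $O(1)$ words. A difference with $k$ entries therefore takes $O(1+k)$ words and is searched in constant time.

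**Layout.** We keep three lists, each in a packed-memory array.

1. The *data list* follows the preorder of the data forest. Each node contributes its snapshots in page order, then its differences in page order, then its leaf object.
2. The *router list* takes the sector nodes from left to right and lists the routers of each one's subtree in vEB order.
3. The *epoch list* holds the epochs from left to right. Each epoch is one item, and each slot has a fixed size of $O(dG/h)$ words.

In the first two lists, an object of $k$ words counts as $k$ consecutive items. Its words are stored contiguously, starting at the slot of its first item. Objects do not overlap, since the first item of the next object is at least $k$ slots later.

**Comparing moments.** The time line is also kept in a packed-memory array, and the *label* of a moment is its slot. Whenever an object is built with a step $\sigma$ as a search key, we insert a private blank moment immediately after $\sigma$ and store the label of that moment. By (T2), this label compares with every version as $\sigma$ does. A changed label affects only $O(1)$ stored keys and at most one fusion tree.

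A *version table* gives, for each version $v$, its label and the epoch that contains cell 0 at moment $v$.

**Scratch trees.** Each sector has a static binary tree on its data-forest windows, in vEB order and with parent and child pointers. These trees are stored in sector order, and an array gives the leaf for each page. A scratch node can record one router address, stamped with the number of the current operation.

### 3.6 Executing operations

#### 3.6.1 Persistent-Read$(v,x)$

A cursor to $x$ in version $v$ consists of $x$ and the address of the epoch containing $(x,v)$. The first cursor comes from the version table. A move within a sector keeps the epoch, and a pointer that has been read uses its hint. To read a cell $x$ of page $p$, we proceed as follows.

1. Climb from the scratch leaf of $p$ to the first node stamped in this operation, and take its router. If there is no such node, search the cursor's epoch for the sector node containing $v$, and take its router.
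2. Follow routers down to the leaf containing $(x,v)$. Record and stamp every router on the way in the scratch tree.
3. In the leaf object, find the last step $\sigma$ before $v$.
4. Return the entry for $x$ in $\Delta_p(s(R),\sigma)$ if there is one. Otherwise return the one in $\Delta_p(s(Q),s(R))$ if there is one. Otherwise return the one in the snapshot of $Q$.

#### 3.6.2 Write$(v,x,a)$

The first phase inserts the three moments and the two points. It then applies the rules for events, cuts and points, one at a time, until none is pending.

The second phase updates memory. It removes the objects that have disappeared or changed and inserts their replacements. An epoch whose contents change, but whose place in the epoch list does not, is rewritten in place. Finally, it recomputes every address that is stored in a new object or that referred to a removed or moved object.

An update operation on version $v$ first runs like a query. Its writes are logged, and are also placed in a private stamped array with the same addresses as $A$. Reads consult that array first, and written pointers are kept there as cursors. When the operation ends, the logged writes are executed in order.

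## 4 Analysis

### 4.1 Space usage

We first show that the feedback between the two forests dies out.

**Lemma 3.** *There are never more than $5n$ points. The data cuts have total width $O(n/h^2)$, the epoch cuts have total width $O(n/(d^2G))$, and there are $O(Gn)$ events.*

*Proof.* Consider any instant, possibly inside a write, at which there are $N$ points. By Lemma 1(4), the data cuts have total width at most $N/h^2$. So there are at most $L=n/G+N/h^2$ data leaves, at most $L/d$ sector nodes, and at most $N+L$ pairs of a page and one of its steps. The epoch events have total weight at most
$$\omega L/d+G(N+L)+(n+1)\le3G(N+n).$$
By Lemma 1(4) again, the epoch cuts have total width at most
$$\frac{3hG(N+n)}{\mu^*}=\frac{N+n}{4d^2G}.$$
Each unit of this width causes at most $d^2G+d\le2d^2G$ points. The only other points are the at most $2n$ assignments. Hence $N\le2n+(N+n)/2$, which gives $N\le5n$. The other bounds follow by substitution. ∎

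The next lemma shows that a whole subtree is only a constant factor larger than the memory it describes.

**Lemma 4.** *Let $X$ be a data node with window $I$. The objects of its descendants in the data list are consecutive and take $O(G|I|)$ words.*

*Proof.* They are consecutive because the list is in preorder. By Lemma 1(3), the descendants have total width at most $5h^2|I|$, and at most $5h|I|$ of them are leaves.

By Lemma 2(3), a non-root checkpoint with window $J$ spends $O(G|J|/h^2)$ words on snapshots. These sum to $O(G|I|)$. If $X$ is a root, its own snapshots add $O(G|I|)$.

Let $R$ be a successor of $Q$, with window $J$. By Lemmas 2(1) and 1(1), $J$ has $O(m^2|J|)$ points during all of $Q$. So the differences of $R$ take $O(h^6|J|)$ words, and these sum to $O(h^8|I|)$.

By Lemmas 2(2) and 1(1), each difference in a leaf object has $O(m^2)$ entries. A leaf object thus takes $O(m^3)=O(h^9)$ words, and these sum to $O(h^{10}|I|)=O(G|I|)$. ∎

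The roots have total width $O(n)$, so the data list takes $O(Gn)$ words. By Lemmas 1(4) and 3, the other two lists are within the same bound.

### 4.2 Analysis of Persistent-Read

**Lemma 5.** *Given a correct cursor, $\mathsf{Persistent\text{-}Read}(v,x)$ returns $A_v[x]$. If this is a pointer, its hint is the epoch containing the target at moment $v$.*

*Proof.* The returned entry is for $(x,\tau)$, where $\tau$ is $\sigma$, $s(R)$ or $s(Q)$. The page of $x$ has no point in $(\sigma,v]$. Each unsuccessful search in a difference shows that $x$ has no point in the corresponding interval. So $x$ has no point in $(\tau,v]$, and $A_t[x]$ is constant for $\tau\le t\le v$.

Suppose this value points into sector $S$, and that $\tau$ and $v$ lie in different epochs of $S$. Then some cut $t$ with $\tau<t<v$ applies to $S$. By (T1), $A_t[x]$ already pointed into $S$ when that cut was made. So (P1) added a point $(x,t')$ immediately after $t$. By (T2) we have $t'<v$, a contradiction. ∎

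**Lemma 6.** *Fix an operation on version $v$. Let $K$ be an aligned range of cells whose length is the power of two in $(B/2,B]$. There is a set of $O(1)$ blocks such that the first read of a cell of $K$ touches $O(1+\log_Bd)$ blocks outside this set, and later reads of $K$ touch none outside it.*

*Proof.* Call a set of words *local* if it is covered by $O(1)$ address ranges of length $O(B)$. A local set lies in $O(1)$ blocks. Consecutive list objects of total size $O(B)$ form a local set.

*Case 1: $K$ is shorter than a page.* In the first read, steps 1 and 2 follow $O(1)$ paths of length $O(1+\log d)$ in vEB order and search at most one fusion tree. They touch $O(1+\log_Bd)$ blocks. After that, the scratch leaf of the page is stamped. Steps 1 to 3 then read $O(1)$ words, which depend only on the page and on $v$.

Step 4 uses one snapshot and at most two tries. On each trie level, the nodes whose ranges meet $K$ are consecutive, and there are at most $B$ of them. So the words read in step 4 are local.

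*Case 2: $K$ is a window of the data forest.* Let $X$ be the data node with window $K$ that contains $v$. All leaves used for $K$ are descendants of $X$.

Consider steps 3 and 4. The objects in the subtree of $X$ are local by Lemma 4. Apart from its own object, a leaf uses only objects of the two lowest checkpoints on its root path. If such a checkpoint is outside the subtree of $X$, it is one of the two lowest checkpoints strictly above $X$. In each of these two, the snapshots for pages of $K$ are consecutive, and so are the differences. Each of these objects takes $O(G)$ words. Hence everything read in steps 3 and 4 is local.

Now consider steps 1 and 2, and suppose first that $K$ is a union of sectors. The epochs used lie below the node of the epoch forest that has window $K$ and contains $v$. By Lemma 1(3), they are among $O(hB/(dG))$ consecutive epochs of $O(dG/h)$ words each, so they are local. The routers below $X$ are consecutive, and there are $O(h^2B/G)$ of them. The scratch trees and array entries for $K$ are local as well.

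Suppose instead that $K$ is a proper part of a sector. As in Case 1, steps 1 and 2 of the first read touch $O(1+\log_Bd)$ blocks. That read stamps the scratch node of $K$. Later reads therefore stay within the subtree of that scratch node and within the routers below $X$. It remains to show that these are local.

Let $j$ be the number of levels in the subtree of $X$, so that $2^j=O(B/G)$. Among the recursive pieces of the vEB order that contain $X$ and reach the last level, take the smallest. If $X$ is its root, the routers below $X$ are consecutive. Otherwise, by minimality, $X$ lies in the top part of the piece. The bottom parts then have fewer than $j$ levels, and hence so does the top part. By Lemma 1(3), the top part has $O(h2^j)=O(B)$ nodes. The bottom parts below $X$ are consecutive and have $O(B)$ nodes in total. So the routers below $X$ are local. The same argument applies to the scratch tree. ∎

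**Theorem 7.** *There is an absolute constant $c$ such that the following holds for all $B\ge2$ and $M\ge cB$. Suppose a query on a linked structure of in-degree $d$ has ephemeral cost $T(M,B)$. Then its cost on the corresponding version of our structure is*
$$O\big((1+\log_Bd)\,T(M/c,B)\big).$$
*For constant $d$ this is $O(T(M/c,B))$. For unrestricted structures the bound holds with $U$ in place of $d$.*

*Proof.* Lemma 5 shows by induction that all values and cursors are correct.

Each ephemeral block of $A$ is covered by $O(1)$ of the ranges in Lemma 6. Associate with it the blocks that the lemma provides. A cursor takes two words, so each block of the workspace also corresponds to $O(1)$ blocks.

Follow an optimal replacement schedule for the ephemeral query with cache size $M/c$, and keep the associated blocks cached whenever their ephemeral block is cached. For large enough $c$ this leaves room for $O(1)$ spare blocks. We use these for the version table and for the paths followed in the first read of each range. Each ephemeral transfer then costs $O(1)$ transfers, and each distinct ephemeral block costs another $O(1+\log_Bd)$. There are at most $T(M/c,B)$ distinct blocks, because the ephemeral cache starts empty. Optimal replacement does at least as well as this schedule.

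For an unrestricted structure, regard all cell contents as data, and let $d$ be the least power of two with $dG\ge U$. All memory in use then lies in the first sector. Every cursor has the epoch given by the version table, so a cursor can be made from any address. The same choice handles linked structures whose in-degree exceeds this $d$. ∎

### 4.3 Analysis of Write

**Lemma 8.** *Between writes, each object of the data or router list has $O(m^2)$ stored pointers to it. Each epoch has $O(h\mu^*)$. Each sector node meets at most $4m$ epochs.*

*Proof.* A sector node contains fewer than $4md$ points. By (P2), every epoch cut that divides it contributes $d$ of them. So it meets at most $4m$ epochs, which bounds the pointers to its router. Any other router, and any leaf object, has one pointer to it.

By Lemma 2(2), fewer than $m$ leaves point to a given difference of a checkpoint. The snapshot of $p$ in $Q$ is used only by leaves of $p$ whose lowest checkpoint is $Q$ or a successor of $Q$. Fewer than $10m$ successors contain $p$, so there are $O(m^2)$ such leaves.

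Every pointer to an epoch corresponds to an event of type (E2) or (E3) in that epoch, and there are fewer than $4\mu^*$ such events. An entry for $(x,\sigma)$ is stored only in the leaf containing $(x,\sigma)$ and in checkpoints that contain $x$ and begin at $\sigma$. It therefore has $O(h)$ copies. ∎

**Theorem 9.** *All writes together take $n\log^{O(1)}n$ time, and the whole structure takes $n\log^{O(1)}n$ space. If $U=O(V)$, an update operation with $k$ writes costs the bound of Theorem 7 plus $k\log^{O(1)}n$ amortized transfers.*

*Proof.* In this proof, $\tilde O$ hides powers of $\log n$ whose exponents do not depend on $d$.

*First phase.* We keep auxiliary balanced trees, which reads never use. They store the assignments of each cell, the steps of each page, and the cuts and weighted events of each window. An interval tree for each sector stores the periods during which a cell points into it. A write changes $O(1)$ of these periods.

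With these trees, it takes $\tilde O(1)$ time to insert an event, find a cut, evaluate $A_t[x]$, or locate a node. The cells in (P1) are listed in $\tilde O(1)$ time each. By Lemma 3, the first phase always terminates and takes $\tilde O(n)$ time in total.

*Changes caused by a point.* A new point at moment $t$ in page $p$ changes no snapshot, by (T1). It changes its own leaf object, and the differences $\Delta_p(\tau,\sigma)$ with $\tau<t\le\sigma$. For such a difference, $\tau=s(Q)$ for one of the at most $h$ checkpoints $Q$ that contain the point. The difference belongs to a successor of $Q$ containing $p$, or to a leaf of $p$ whose lowest checkpoint is $Q$. By Lemma 2, only $O(hm)$ objects change.

*Changes caused by a data cut.* A cut of window $J$ splits one node $X$ with that window, along with some of its descendants. If $X$ is a root, we rebuild the two resulting trees.

Otherwise, let $Q$ be the lowest checkpoint strictly above $X$. The window of the parent of $X$ is not hot in $Q$. By Lemma 2(1), $Q$ has $O(m)$ descendants with window $J$. We rebuild their subtrees, the snapshots of $Q$ for pages in $J$, and the router of the parent of $X$ if it has one.

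Nothing else in the first two lists changes. Node counts change only for subwindows of $J$, so the maximal hot windows of $Q$ change only inside $J$. For a checkpoint above $Q$, the window $J$ lies strictly inside a window that was already hot, so its hot pages and successors are unchanged. All objects that are not rebuilt keep their relative order. By Lemma 4, we rebuild $\tilde O(|J|)$ words.

*The data and router lists.* By Lemma 3, these changes total $\tilde O(n)$ words. The auxiliary trees let us find the affected objects, compute their contents and determine their list positions in $\tilde O(n)$ time. The packed-memory arrays make $\tilde O(n)$ moves.

For every object we keep, in auxiliary memory, a list of the pointers to it. Objects in these two lists have $O(G)$ words. So by Lemma 8, moving or removing one and repairing the pointers to it takes $\tilde O(1)$ time.

*The epoch list.* Splits create $O(n/d)$ sector nodes in total. For each of them we rewrite in place the at most $4m$ epochs that it meets, in $\tilde O(d)$ time.

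An epoch cut of width $|J|$ splits one node with window $J$. We remove the $O(h|J|)$ epochs below that node and insert those below its two parts. By Lemma 3, this gives $\tilde O(n/d^2)$ list operations and moves overall. By Lemma 8, each takes $\tilde O(d^2)$ time, including the repair of hints. The total is again $\tilde O(n)$.

*Labels.* We insert $\tilde O(n)$ moments, including the private ones. So $\tilde O(n)$ labels change, at a cost of $\tilde O(1)$ each.

The space is bounded by the total time. Finally, the private array and the log of an update add $O(1)$ blocks per ephemeral block and $O(1)$ transfers per write. Theorem 7 therefore covers the part of the update that precedes its logged writes. ∎

## 5 Lower Bound

We now treat stored data values as *atoms*, which can be copied but not encoded. A *pointer representation* of a history is a set of records. Each record holds at most $b$ atoms, at most $b$ pointers to records, and any amount of other information.

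A query starts at any one record of its choice and may follow pointers out of any record it has visited. To report an atom, it must visit a record holding that atom. All other computation is free, and the representation may be chosen with knowledge of the entire history.

**Theorem 10.** *Let $n$ be sufficiently large and let $\log n\le d\le n^{1/3}$. There are a linked structure of in-degree at most $d$, a history of $O(n)$ steps that always updates the newest version, and a set of queries of $O(d)$ steps each, with the following property. In every pointer representation with at most $sn$ records and $b\ge2$, at least half of the queries visit at least*
$$\frac d{64}\left(\log_b\frac{d}{32s}-4\right)$$
*records.*

*Proof.* Choose a prime $q$ with $d/4\le q\le d/2$. A *plane* has an *item* node for each pair $(j,y)\in\mathbb Z_q^2$. The items with equal $j$ form a cyclic list in order of $y$, and a list of headers points to these cycles. For each $(\alpha,\beta)\in\mathbb Z_q^2$, the plane also has a *line*. This is a list of $q$ nodes whose $j$th node points to item $(j,\alpha j+\beta)$.

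The structure consists of $\lceil n/q^3\rceil$ planes and a balanced binary tree whose leaves lead to the lines. Its in-degree is at most $q+2\le d$.

A plane is built in $O(q^3)$ steps. We keep a list of the ends of its lines, and for each $j$ and $\alpha$ we extend the $q$ lines $(\alpha,\beta)$ while walking around cycle $j$. After the construction come $q$ rounds, each of which writes a fresh atom into every item. The history has $O(n)$ steps.

A query names a round, a plane and a line. In the version at the end of that round, it descends to the line, walks along it, and reports the atoms of its $q$ items. This takes $O(\log n+q)=O(d)$ steps. There are $q^3$ queries per plane, so at least $n$ in all. Distinct lines share at most one item, so *distinct queries share at most one atom*.

Let $\tau$ be the least number such that at least half of the queries visit at most $\tau$ records. Call these queries *cheap*. At least half of all queries visit at least $\tau$ records, so it suffices to bound $\tau$ from below.

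Put $\ell=4\tau/(q-1)$. Call two atoms *close* if some record reaches copies of both by directed paths of length at most $\ell$. A record reaches at most $b^{\ell+2}$ atoms in this way. So there are at most $sn\,b^{2\ell+4}$ close pairs.

The pointers by which a cheap query first visits its records form a rooted tree with at most $\tau$ nodes. For each reported atom, choose a node holding it, and sort the atoms by the preorder of these nodes. The $q-1$ tree distances between consecutive atoms sum to at most $2\tau$. At least $(q-1)/2$ of them are therefore at most $\ell$. Each such pair of atoms is close, as its lowest common ancestor shows.

No pair of atoms belongs to two queries. Hence
$$\frac n2\cdot\frac{q-1}2\le sn\,b^{2\ell+4},
\qquad\text{so}\qquad
\tau\ge\frac{q-1}8\left(\log_b\frac{q-1}{4s}-4\right).$$
The theorem follows from $q-1\ge d/8$. ∎

**Fat nodes.** Take $d=\lfloor n^{1/3}\rfloor$, constant $b$, and $s\le n^{1/4}$. The cost is then $\Omega(\log n)$ per ephemeral step, which the fat node method attains in linear space. The hard queries have polynomial length, so allowing a polylogarithmic setup cost per query does not help. In linear space and for $d\ge\log n$, the theorem also shows that the factor $O(\log d)$ incurred by routing incoming pointers through balanced trees [10] is optimal.

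**Block transfers.** View each block of our three lists and of the version table as a record. Every word that a query reads in the lists lies within $O(G)$ words of the target of an address read earlier. The scratch trees only remember addresses already read in the same operation. Our structure is therefore a pointer representation with $b=O(BG)$ and $s=\log^{O(1)}n$.

For $B\ge\log n$, both $\log b$ and $\log s$ are $O(\log B)$. The hard queries have ephemeral cost $O(d)$, so Theorem 10 forces a slowdown of $\Omega(\log_Bd)-O(1)$ on every representation with these parameters. For $n^{1/3}<d\le n$ we apply it with in-degree $\lfloor n^{1/3}\rfloor$, and for $d<\log n$ our slowdown is already constant. Thus the factor $1+\log_Bd$ of Theorem 7 is optimal in this class for all $d\le n$.
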